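# A short proof of the sharp threshold for Gaussian tails of lacunary sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aistleitner, Frühwirth and Prochno proved that a lacunary sum $\sum_{k\le N}f(n_kx)$ has Gaussian tails up to about $\sqrt{2\log g_N}$ standard deviations if the equations $an_k-bn_\ell=c$ have $O(N/g_N)$ solutions. They also proved that this threshold is sharp. We derive both theorems, in slightly stronger form, from one proposition, which we prove by Taylor's formula and two integrations by parts. No martingales are used, and no limit theorem or exponential inequality is quoted.

## 1. Introduction

We write $\mathbb P$ and $\mathbb E$ for Lebesgue measure and integral on $\mathbb T=\mathbb R/\mathbb Z$, and $e(x)=e^{2\pi ix}$. Let $Z$ be a standard normal variable and $\Psi=1-\Phi$ its tail function. We use the elementary estimate
$$\Psi(t)\asymp \frac{e^{-t^2/2}}{1+|t|}\qquad(t\ge-1).\tag{1}$$

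A sequence of positive integers $(n_k)$ is *lacunary* if $n_{k+1}/n_k\ge q>1$ for all $k$. For a real trigonometric polynomial $f$ of mean zero, put $S_N(x)=\sum_{k=1}^N f(n_kx)$. For positive integers $a,b$, put
$$L(N,a,b)=\sup_{c\in\mathbb Z}\#\{1\le k,\ell\le N: an_k-bn_\ell=c\},$$
where $c=0$ is excluded if $a=b$.

**Theorem A.** *Let $(n_k)$ be lacunary, and let $f\neq0$ be a real trigonometric polynomial of mean zero and degree $d$. Suppose that $1\le g_N\le N$, that $g_N\to\infty$, and that $L(N,a,b)=O(N/g_N)$ for $1\le a,b\le d$. Then*
$$\frac{\mathbb P(S_N\ge t\|f\|_2\sqrt N)}{\Psi(t)}=1+O\Big(\frac1{\sqrt{\log g_N}}\Big)\qquad(N\to\infty),$$
*uniformly for $0\le t\le\sqrt{2\log g_N-34\log\log g_N}$. In particular, for each $\varepsilon>0$ the ratio tends to $1$ uniformly for $0\le t\le(1-\varepsilon)\sqrt{2\log g_N}$.*

**Theorem B.** *Suppose that $g_N$ and $N/g_N$ are nondecreasing and tend to infinity. There is a lacunary sequence with the following properties.*

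1. *$L(N,a,b)=O_{a,b}(N/g_N)$ for all positive integers $a,b$.*
2. *For each $\varepsilon>0$ there is a real trigonometric polynomial $f$ of mean zero, with $\|f\|_2=1$, such that*
$$\lim_{N\to\infty}\frac{\mathbb P(S_N\ge t_N\sqrt N)}{\Psi(t_N)}=\infty,\qquad t_N=(1+\varepsilon)\sqrt{2\log g_N}.$$

### Previous results

Salem and Zygmund [9] proved the central limit theorem for lacunary cosine sums. Aistleitner and Berkes [1] proved it for general $f$ under the condition $L(N,a,b)=o(N)$.

The threshold is due to Aistleitner, Frühwirth and Prochno [4], whose proofs are the only earlier ones I know. Their Theorem A is the last sentence of Theorem A above, with $g_N$ and $N/g_N$ assumed monotone. Their Theorem B is Theorem B above along a subsequence of $N$.

Their proof of Theorem A splits the sum into long and short blocks. It approximates the long blocks by a martingale, estimates the conditional variances, and applies Grama's moderate deviation theorem [6]. An exponential inequality removes the short blocks. Their proof of Theorem B uses a two-level block construction with fourfold exponential factors, Gaposhkin's quantitative central limit theorem, and a tail bound from [2].

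### What is new

The main contribution is a shorter proof that needs none of those tools. It rests on three observations.

* The derivatives of the logistic function are bounded by constant multiples of the function itself. With this test function, Lindeberg's method gives *relative* errors. This matters because the tails in question can be almost as small as $1/N$.
* A frequency gap of any fixed ratio $\rho>1$ can replace the martingale property, by two integrations by parts. Such gaps are already present in the spectrum of $S_N$, so nothing has to be discarded or discretized.
* The explicit sequence $n_k=2^k+\lfloor\sum_{i\le k}g_i/i\rfloor$ shows sharpness, and the proposition that proves Theorem A also handles this example.

The error rate and wider range in Theorem A, and the full limit in Theorem B, are by-products.

Several ideas are borrowed. The telescoping argument is Lindeberg's [7]. Gaussian smoothing with a random remaining variance is familiar from martingale theory [5, 6]. The use of the sum of squares goes back to [9]; see also [8]. The Parseval estimate at the end of Section 3 follows [1, 4]. The polynomial in Section 4, and the idea of a varying additive perturbation of $2^k$, come from [3, 4], which build on the Erdős–Fortet example. No result of these papers is assumed.

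## 2. Gaussian tails from the sum of squares

For a trigonometric polynomial $F$, let $\|F\|_A=\sum_\nu|\widehat F(\nu)|$. This norm is submultiplicative and dominates $\|F\|_\infty$. If all frequencies of $F$ satisfy $|\nu|\le\lambda$, then $\|F'\|_A\le2\pi\lambda\|F\|_A$. If they all satisfy $|\nu|\ge\lambda>0$, then termwise integration gives a periodic primitive with the same frequencies and norm at most $\|F\|_A/\lambda$.

**Proposition.** *Fix $\rho>1$ and $B\ge1$. Let $g\le N$, with $g$ sufficiently large in terms of $\rho$ and $B$. Let $\xi_1,\dots,\xi_J$ be real trigonometric polynomials, and put*
$$W=\sum_{j=1}^J\xi_j,\qquad Q=\sum_{j=1}^J\xi_j^2.$$
*Assume the following.*

* (i) *There are positive numbers $\lambda_0,\dots,\lambda_J$ with $\lambda_j\ge\rho\lambda_{j-1}$ such that every frequency $\nu$ of $\xi_j$ satisfies $\rho\lambda_{j-1}\le|\nu|\le\lambda_j$.*
* (ii) *$J\le BN$, and $\|\xi_j\|_A\le B/\sqrt N$ for all $j$.*
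* (iii) *$\mathbb E(Q-1)^2\le B/g$.*

*Then, with an implied constant depending only on $\rho$ and $B$,*
$$\frac{\mathbb P(W\ge t)}{\Psi(t)}=1+O\Big(\frac1{\sqrt{\log g}}\Big)\qquad\text{for }0\le t\le\sqrt{2\log g-34\log\log g}.$$

**Proof.** All implied constants depend only on $\rho$ and $B$. Put
$$K=(\log g)^2,\qquad\delta=K^{-3},\qquad\gamma=N^{-1/2}.$$
Since $g\le N$ and $g$ is large, $K^4\gamma\le1$. By Chebyshev's inequality,
$$p:=\mathbb P(|Q-1|>\delta)\ll K^6/g.$$

**Step 1: the test function.** Fix any $z\in\mathbb R$ and define
$$h(y)=\frac1{1+e^{-K(y-z)}},\qquad u(y,s)=\mathbb E\,h(y+\sqrt s\,Z)\quad(s\ge0).$$
Write $u_r=\partial_y^ru$. Since $h'=Kh(1-h)$, the derivative $h^{(r)}$ equals $K^rh$ times a fixed polynomial in $h$. As $0<h<1$, it follows that
$$0<u<1,\qquad |u_r|\ll K^ru\quad(r\le4).\tag{2}$$
The heat equation $\partial_su_r=\frac12u_{r+2}$ holds up to $s=0$, because every derivative of $h$ is bounded. Integrating the resulting bounds on the derivatives of $\log u$ gives
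$$u(y',s')=u(y,s)\exp\big(O(K|y'-y|+K^2|s'-s|)\big).\tag{3}$$

For $|v|\le B\gamma$ and $0\le\tau\le\min(s,v^2)$, Taylor's formula now gives
$$u(y+v,s-\tau)=u+u_1v+\tfrac12u_2\,(v^2-\tau)+O(K^3\gamma^3u),\tag{4}$$
where $u,u_1,u_2$ on the right are evaluated at $(y,s)$. Indeed, by (2) and (3) the remainder is $\ll(K^3|v|^3+K^3|v|\tau+K^4\tau^2)u$, and $K\gamma\le1$.

**Step 2: adding one summand.** For $0\le j\le J$ define
$$W_j=\sum_{i\le j}\xi_i,\qquad T_j=\max\Big(1+\delta-\sum_{i\le j}\xi_i^2,\ 0\Big),\qquad \mu_j=\mathbb E\,u(W_j,T_j).$$
We claim that
$$|\mu_j-\mu_{j-1}|\ll K^3\gamma^3\mu_{j-1}+K^2\gamma^2p\qquad(1\le j\le J).\tag{5}$$

Fix $j$. Write $\lambda=\lambda_{j-1}$ and $U_r(x)=u_r(W_{j-1}(x),T_{j-1}(x))$, so that $\mathbb EU_0=\mu_{j-1}$. Apply (4) with $v=\xi_j$ and $\tau=T_{j-1}-T_j$. We have $\tau=v^2$ unless $Q>1+\delta$, so the term containing $u_2$ has expectation $O(K^2\gamma^2p)$. To prove (5), it remains to show that
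$$|\mathbb E[U_1\xi_j]|\ll K^3\gamma^3\,\mathbb EU_0.\tag{6}$$

The functions $U_r$ are periodic and Lipschitz, and almost everywhere
$$U_r'=U_{r+1}W_{j-1}'+\tfrac12U_{r+2}T_{j-1}'.$$
Since $\sum_{i<j}\lambda_i\ll\lambda$, we have
$$\|W_{j-1}'\|_A\ll\gamma\lambda,\qquad |T_{j-1}'|\le2\sum_{i<j}|\xi_i\xi_i'|\ll\gamma^2\lambda.$$
In particular, $|U_2'|\ll K^3\gamma\lambda U_0$ by (2).

Let $F$ be the mean-zero primitive of $\xi_j$, so that $\|F\|_A\ll\gamma/\lambda$. The frequencies of $F$ have modulus at least $\rho\lambda$, and those of $W_{j-1}'$ have modulus at most $\lambda$. Hence the frequencies of $W_{j-1}'F$ have modulus at least $(\rho-1)\lambda$. This product therefore has a periodic primitive $G$ with $\|G\|_A\ll\gamma^2/\lambda$. Integrating by parts twice,
$$\begin{aligned}
\mathbb E[U_1\xi_j]&=-\mathbb E[U_2W_{j-1}'F]-\tfrac12\mathbb E[U_3T_{j-1}'F]\\
&=\mathbb E[U_2'G]-\tfrac12\mathbb E[U_3T_{j-1}'F].
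\end{aligned}$$
Both integrands in the last line are $O(K^3\gamma^3U_0)$. This proves (6), and hence (5).

**Step 3: summation.** Write (5) as $|\mu_j-\mu_{j-1}|\le\alpha\mu_{j-1}+\beta$. Since $J\ll\gamma^{-2}$, we have $J\alpha\ll K^3\gamma\le1/K$ and $J\beta\ll K^2p$. Iterating
$$|\mu_j-\mu_0|\le(1+\alpha)|\mu_{j-1}-\mu_0|+\alpha\mu_0+\beta$$
gives
$$|\mu_J-\mu_0|\le Je^{J\alpha}(\alpha\mu_0+\beta)\ll\mu_0/K+K^2p.$$

We evaluate the two ends using (3) and $K^2\delta=1/K$. First,
$$\mu_0=u(0,1+\delta)=(1+O(1/K))\,\mathbb Eh(Z).$$
Second, where $|Q-1|\le\delta$ we have $T_J\le2\delta$, and so
$$h(W)=u(W,0)=(1+O(1/K))\,u(W,T_J).$$
The remaining set has measure $p$, and both $h$ and $u$ take values in $(0,1)$. Altogether, uniformly in $z$,
$$\mathbb Eh(W)=(1+O(1/K))\,\mathbb Eh(Z)+O(K^8/g).\tag{7}$$

**Step 4: removing the smoothing.** Put $\eta=1/\log g$, so that $e^{-K\eta}=1/g$. Then
$$\mathbf 1_{\{y\ge z+\eta\}}-1/g\le h(y)\le\mathbf 1_{\{y\ge z-\eta\}}+1/g.$$
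Using (7) with $z=t-\eta$ and with $z=t+\eta$, we obtain respectively
$$\begin{aligned}
\mathbb P(W\ge t)&\le(1+O(1/K))\,\Psi(t-2\eta)+O(K^8/g),\\
\mathbb P(W\ge t)&\ge(1-O(1/K))\,\Psi(t+2\eta)-O(K^8/g).
\end{aligned}$$
By (1), $|(\log\Psi)'(y)|\ll1+|y|$ for $y\ge-1$. So in the stated range of $t$,
$$\Psi(t\pm2\eta)=\big(1+O((\log g)^{-1/2})\big)\Psi(t).$$
In the same range, (1) gives $\Psi(t)\gg(\log g)^{33/2}/g$, whereas $K^8/g=(\log g)^{16}/g$. The proposition follows. ∎

## 3. Proof of Theorem A

Normalize so that $\|f\|_2=1$, and put $\rho=q^{1/d}$. List the $dN$ pairs $(a,k)$, with $1\le a\le d$ and $1\le k\le N$, in nondecreasing order of their *values* $an_k$. Cut the list between two neighbours whenever the ratio of their values is at least $\rho$. Call the resulting groups $C_1,\dots,C_J$.

Each group contains at most $d$ pairs. Otherwise, some $d+1$ consecutive pairs would have all their ratios below $\rho^d=q$. But two of these pairs have the same $a$, so their ratio is at least $q$.

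Define
$$\zeta_j(x)=\sum_{(a,k)\in C_j}\widehat f(a)\,e(an_kx),\qquad \xi_j=\frac{\zeta_j+\overline{\zeta_j}}{\sqrt N}.$$
Then $W=S_N/\sqrt N$. Condition (i) holds with $\lambda_j$ the largest value in $C_j$ and $\lambda_0=n_1/\rho$. Condition (ii) holds for any $B\ge2d$.

To check (iii), expand
$$Q=\frac1N\sum_{j}\Big(2|\zeta_j|^2+\zeta_j^2+\overline{\zeta_j}^{\,2}\Big).$$
The diagonal terms of the $|\zeta_j|^2$ contribute $2\sum_{a=1}^d|\widehat f(a)|^2=1$. Thus $Q-1$ is a sum of $O(N)$ exponentials, each with coefficient $O(1/N)$. We count those with a given frequency $c$.

* An off-diagonal term of some $|\zeta_j|^2$ has $an_k-bn_\ell=c$ with $(a,k)\ne(b,\ell)$. If $a=b$, this forces $c\neq0$. So there are at most $\sum_{a,b\le d}L(N,a,b)\ll N/g_N$ such terms.
* A term of $\zeta_j^2$ or its conjugate has $\lambda_{j-1}<|c|/2\le\lambda_j$. This determines $j$, so there are at most $d^2$ such terms.

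Since $g_N\le N$, every Fourier coefficient of $Q-1$ is $O(1/g_N)$. Also $\|Q-1\|_A\ll1$. Parseval's identity gives
$$\mathbb E(Q-1)^2\le\|Q-1\|_A\,\max_c\big|\widehat{(Q-1)}(c)\big|\ll1/g_N.$$
The Proposition, with $g=g_N$, now yields Theorem A. ∎

## 4. Proof of Theorem B

We may assume that $1\le g_N\le N$ for all $N$. Indeed, this holds from some $N_0$ on, and replacing $g_N$ by $\min(N,g_{N_0})$ for $N<N_0$ preserves the hypotheses. Define
$$m_k=\Big\lfloor\sum_{i=1}^k\frac{g_i}{i}\Big\rfloor,\qquad n_k=2^k+m_k.$$
Then $0\le m_k\le k$ and $m_{k+1}-m_k\in\{0,1\}$. In particular, $n_{k+1}/n_k\ge3/2$.

Fix $N$ and write $g=g_N$. For $i\le N$, monotonicity gives $g/N\le g_i/i\le g/i$. The lower and upper bounds imply, respectively,
$$\#\{k\le N:m_k=m\}\le2N/g\qquad\text{for every }m,\tag{8}$$
$$0\le m_N-m_k\le2g\qquad\text{for }N/2\le k\le N.\tag{9}$$

### Counting solutions

Fix $a,b$; in this count constants may depend on them. Consider the solutions $k,\ell\le N$ of $an_k-bn_\ell=c$, where $c\ne0$ if $a=b$.

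First take those with $a2^k\ne b2^\ell$, and put $M=\max(k,\ell)$. The sequences $|a-b2^{-r}|$ and $|a2^{-r}-b|$, for $r\ge0$, have positive limits. So their nonzero terms are bounded above and away from zero, and $|a2^k-b2^\ell|\asymp2^M$. Since $|am_k-bm_\ell|\ll M$, either $M=O(1)$ or $|c|\asymp2^M$. This leaves $O(1)$ values of $M$. Each gives at most two solutions, because either index determines the other.

Now take those with $a2^k=b2^\ell$. If $a=b$, then $k=\ell$ and $c=0$, which is excluded. By symmetry we may therefore assume that $a=2^rb$ and $\ell=k+r$, for a fixed $r\ge1$. Then
$$c/b=2^rm_k-m_{k+r}=(2^r-1)m_k+O(1).$$
This leaves $O(1)$ values of $m_k$, and hence $O(N/g)$ solutions by (8). Part 1 is proved.

### The tail

Given $\varepsilon>0$, choose an integer $D\ge50(1+\varepsilon)^2/\min(1,\varepsilon)$ and put
$$f(x)=\sqrt{2/D}\,\sum_{i=0}^{D-1}\cos(2\pi2^ix).$$
Then $\|f\|_2=1$. From now on $N$ is large, and constants may depend on $\varepsilon$ and $D$. We shall find a set of measure $\gg1/g$ near whose points $S_N$ has local variance at least about $DN/16$.

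**The set.** Let $\|\cdot\|$ denote distance to the nearest integer. Put $\theta=2^{-D}/9$ and
$$\Omega=\{x\in\mathbb T:\ \|x\|\le\theta/g,\ \|m_Nx\|\le\theta\}.$$
Averaging over all arcs $I,I'$ of lengths $\theta/g$ and $\theta$, we find a set $\{x\in I:m_Nx\in I'\}$ of measure at least $\theta^2/g$. Subtracting one of its points translates this set into $\Omega$. Hence $\mathbb P(\Omega)\ge\theta^2/g$.

For $x\in\Omega$ and $N/2\le k\le N$, (9) gives $\|m_kx\|\le3\theta$. So for $0\le i<D$ we have $\|2^im_kx\|\le1/6$, that is,
$$\operatorname{Re}e(2^im_kx)\ge1/2.\tag{10}$$

**Rescaling.** Let $H=\lceil2\log_2N\rceil$, so that $D\le H\le N/4$ for large $N$. Since $m_k2^{-H}\le1/N$ for $k\le N$, we have, uniformly for $x\in\mathbb T$ and $y\in[0,1]$,
$$S_N(x+2^{-H}y)=R_x(y)+O(\log N),\qquad R_x(y)=\sum_{k=H}^Nf(n_kx+2^{k-H}y).\tag{11}$$
Collecting equal frequencies in $y$ gives
$$R_x(y)=\sqrt{2/D}\,\sum_{\ell=H}^{N+D-1}\operatorname{Re}\big(c_\ell\,e(2^\ell x+2^{\ell-H}y)\big),\qquad c_\ell=\sum_{\substack{0\le i<D\\ H\le\ell-i\le N}}e(2^im_{\ell-i}x).$$

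Fix $x\in\Omega$. We always have $|c_\ell|\le D$. By (10), $|c_\ell|\ge D/2$ for $3N/4\le\ell\le N$. Therefore
$$\sigma^2:=\int_0^1R_x(y)^2\,dy=\frac1D\sum_\ell|c_\ell|^2\ge\frac{DN}{16}.$$
Thus $R_x/\sigma$ is a sum of at most $N$ terms
$$\xi_j(y)=A_j\cos(2\pi2^{j-1}y+\varphi_j),\qquad\text{with }\ \sum_jA_j^2=2,\quad A_j^2\le32/N.$$
For these terms, $Q-1=\frac12\sum_jA_j^2\cos(2\pi2^jy+2\varphi_j)$, and so
$$\mathbb E(Q-1)^2=\tfrac18\sum_jA_j^4\le8/N\le8/g.$$
Hence the Proposition applies to $R_x/\sigma$ with $\rho=2$, $\lambda_j=2^{j-1}$ and $B=8$, uniformly for $x\in\Omega$.

**Conclusion.** Put $s=5t_N/\sqrt D$. The choice of $D$ gives $s^2\le\min(1,\varepsilon)\log g$. By the Proposition and (1), the set of $y\in[0,1]$ with $R_x(y)\ge s\sigma$ has measure at least $\Psi(s)/2\gg g^{-\varepsilon}$.

Since $s\sigma\ge\frac54t_N\sqrt N$, (11) shows that $S_N(x+2^{-H}y)\ge t_N\sqrt N$ for all these $y$. By translation invariance and Fubini's theorem,
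$$\mathbb P(S_N\ge t_N\sqrt N)=\int_{\mathbb T}\int_0^1\mathbf 1_{\{S_N(x+2^{-H}y)\ge t_N\sqrt N\}}\,dy\,dx\gg\mathbb P(\Omega)\,g^{-\varepsilon}\gg g^{-1-\varepsilon}.$$
On the other hand, $\Psi(t_N)\ll g^{-(1+\varepsilon)^2}\le g^{-1-2\varepsilon}$. The ratio in part 2 is therefore $\gg g_N^{\varepsilon}$, which tends to infinity. ∎
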